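\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Kcal{\mathcal{K}}
\newcommand\Wcal{\mathcal{W}}
\newcommand\Scal{\mathcal{S}}
\newcommand\Ncal{\mathcal{N}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\Ecal{\mathcal{E}}
\newcommand\Lcal{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Plateau problem for divergent arcs]{The Plateau problem for divergent Jordan arcs of locally finite energy}
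\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a divergent Jordan arc in $\R^3$ bounds a proper minimal half-plane of locally finite area if and only if it has a parametrisation of class $H^{1/2}_{\rm loc}$. In particular, every locally rectifiable divergent arc bounds one. Nothing is assumed about smoothness, knotting or behaviour at infinity. As in the theorem of Douglas and Rad\'o, branch points are allowed; they can be confined to an arbitrarily small neighbourhood of the arc.

The main tool is a way of applying the Riemann--Hilbert method to an energy minimising surface with rough boundary while keeping its boundary curve exactly fixed.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Douglas and Rad\'o \cite{Douglas,Rado} says that a Jordan curve in $\R^3$ which spans some disc of finite area also spans a minimal disc. This paper asks the same question for a \emph{divergent Jordan arc}, that is, for the image $\Gamma$ of a proper injective continuous map $\gamma\colon\R\to\R^3$.

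By a \emph{minimal half-plane bounded by $\Gamma$} we mean a continuous map $X\colon M\to\R^3$, where $M$ is a Riemann surface with boundary homeomorphic to the closed half-plane, such that $X$ is conformal and harmonic in the interior and maps $bM$ homeomorphically onto $\Gamma$. The problem is to find one which is \emph{proper}, and hence complete. Area cannot be minimised directly in this class. One can close up longer and longer subarcs of $\Gamma$ and span them by discs, but there is no evident reason for these discs to have a proper limit. Our main result is that the obvious necessary condition is nevertheless sufficient.

\begin{theorem}[Plateau problem for divergent arcs]\label{th:main}
For a divergent Jordan arc $\Gamma\subset\R^3$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\Gamma$ has a parametrisation of class $H^{1/2}_{\rm loc}(\R,\R^3)$.
\item $\Gamma$ bounds a proper minimal half-plane of locally finite area.
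\end{enumerate}
In particular, every locally rectifiable divergent Jordan arc bounds a proper minimal half-plane.
\end{theorem}

Condition (a) says that $\Gamma$ is the boundary of \emph{some} map of the closed half-plane with locally finite Dirichlet integral. Thus (b) implies (a) by the trace theorem. Condition (a) allows cusps, spirals, infinitely many knots in a bounded region, and arcs of Hausdorff dimension greater than one; see \S\ref{sec:examples}. We prove the converse implication in the following more precise form.

\begin{theorem}\label{th:precise}
Let $\Gamma$ satisfy {\rm (a)}, let $B\subset\R^3\setminus\Gamma$ be a closed ball, and let $\epsilon>0$. Then $\Gamma$ bounds a proper minimal half-plane of locally finite area which omits $B$ and is an immersion at every point whose image has distance at least $\epsilon$ from $\Gamma$.
\end{theorem}

The closest earlier results known to us are the following. Tomi \cite{Tomi} solved the problem for a class of contours which includes the piecewise $\mathscr C^{1,\alpha}$ arcs with polynomial ends; his solutions are immersed and have quadratic area growth. Tomi and Ye \cite{TomiYe} treated the exterior problem, in which the contour is closed and the surface is unbounded. Castro-Infantes and Chenoweth \cite[Corollary 7.3]{CC} deduced from their Carleman theorem that every continuous divergent curve is \emph{approximately} the boundary of a complete minimal surface. Their result was the starting point of this work.

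Approximation theory readily produces proper minimal surfaces \cite{Morales,AFL}, but each approximation moves the boundary. Along a smooth arc one may hope to correct the error by the implicit function theorem. Along a rough arc there is no linearised problem to solve. What remains is minimisation of energy, and a minimiser is known to survive only those perturbations which are themselves variational. On the other hand, the deformations which make a surface proper create unstable pieces, and they are not variational.

We reconcile the two as follows. We span $\Gamma$ and a nearby auxiliary curve by a strip of least energy (\S\ref{sec:strips}). We then add to the energy a small quadratic function of the support function of a band in the interior of the strip (\S\ref{sec:wells}). A minimiser of the new functional still has boundary exactly $\Gamma$, and on the band its support function solves a linear equation with a symmetric nonlocal term. The key step, Lemma \ref{lem:linear}, chooses this term so that \emph{every} nearby solution continues analytically as a small deformation of a prescribed corrugated surface. The estimate does not depend on the frequency of the corrugation, because symmetry leaves a choice between the two halves of an infinite matrix. The theorem then follows by induction (\S\ref{sec:proof}).

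Several ingredients are borrowed. The corrugation is the Riemann--Hilbert deformation in the spinor form due to Alarc\'on and Forstneri\v c \cite{AF}; see also \cite{ADFL,AFL}. The correspondence between Jacobi fields and branched minimal surfaces with a given Gauss map is classical; see \cite{MontielRos}. The compactness argument of \S\ref{sec:strips} is Courant's, and the elimination of $P$ in \S\ref{sec:wells} is a Lyapunov--Schmidt reduction.

We point out what is not proved. We do not exclude branch points near $\Gamma$, we do not prescribe the conformal type of $M$, and we work only in $\R^3$. Douglas also treated closed curves which span no disc of finite area; the corresponding case for divergent arcs is left open.

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma=\{t+iy:0<y<1\}$. We call $\R$ the \emph{bottom} and $\R+i$ the \emph{top} of $\Sigma$, and we write $E(X)=\frac12\int|\nabla X|^2$. A \emph{minimal map} is a nonconstant conformal harmonic map. Locally it equals $\Re\int\omega$ for a holomorphic $\C^3$-valued form $\omega$ with $\omega\cdot\omega=0$, and its branch points are the zeros of $\omega$. We use four standard facts.

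\begin{enumerate}[\rm (F1)]
\item (Courant--Lebesgue \cite[\S4.4]{DHS}.) Let $X$ be continuous on $\overline\Sigma$ with $E(X)\le1$, and let $0<r<1/2$. About each boundary point there is a semicircle with radius in $(r^2,r)$ whose image has length at most $C/\sqrt{\log(1/r)}$.
\item A minimal map which is continuous up to a boundary interval is not constant on that interval. This follows by Schwarz reflection.
\item (\cite[\S2.3]{DHT}.) A minimal map which is continuous up to a boundary interval, and maps it into a smooth regular Jordan arc, is smooth up to the interval. By (F2) it is then an embedding near each point of a dense open subset of the interval.
\item (\cite[Chapter IV]{HW}.) A relatively closed, totally disconnected subset of a plane domain does not disconnect it.
\end{enumerate}

\subsection{Support functions}\label{ss:support}
Let $D$ be a surface with a local diffeomorphism $\nu\colon D\to S^2$. Give $D$ the pulled back round metric, write $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and put $J=\Delta+2$. Identifying $TD$ with $\nu^\perp$ by $d\nu$, set
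\[
S_u=\nabla u+u\nu,\qquad\text{so that}\qquad dS_u=d\nu\circ(\nabla^2u+u\,\mathrm{Id}).
\]
Every immersion of $D$ with unit normal $\nu$ equals $S_u$, where $u$ is its scalar product with $\nu$, called its \emph{support function}. The principal radii $\varrho_1,\varrho_2$ are the eigenvalues of $\nabla^2u+u\,\mathrm{Id}$, so $\varrho_1+\varrho_2=Ju$. Solutions of $Jv=0$ are called \emph{Jacobi fields}. They are real analytic.

Let $S_u=\Re\int\omega$ be a minimal immersion. If $v$ is a Jacobi field, then $dS_v$ and $dS_u$ differ by a conformal linear map of $TD$. Hence
\begin{equation}\label{eq:mult}
S_v=\Re\int h(v)\,\omega
\end{equation}
for a holomorphic function $h(v)$, which we call the \emph{multiplier} of $v$. It is a linear expression, with smooth coefficients, in the derivatives of $v$ of order at most two. Conversely, every holomorphic $h$ for which $\Re(h\omega)$ is exact is the multiplier of a Jacobi field.

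\section{Thin strips}\label{sec:strips}

From now on $\gamma\in H^{1/2}_{\rm loc}$ is a fixed parametrisation of $\Gamma$ and $0<\epsilon<1$. Let $d>0$ be the smaller of the numbers
\[
\dist\big(\gamma[-1,0],\gamma[1,2]\big),\qquad \dist\big(\gamma[0,1],\gamma(\R\setminus(-1,2))\big).
\]
Fix $0<\epsilon_0<\min\{1,d^2/8\}$, so small that $C\sqrt{\epsilon_0}<\epsilon$ for the absolute constant $C$ in \eqref{eq:near} below.

Given a second divergent arc $\beta\colon\R\to\R^3$, a \emph{strip} is a continuous map $X\colon\overline\Sigma\to\R^3$ of finite energy such that
\[
X(t)=\gamma(\varphi(t)),\qquad X(t+i)=\beta(\psi(t)),
\]
where $\varphi,\psi\colon\R\to\R$ are nondecreasing surjections and $\varphi(0)=0$. We also write $\beta$ for the image of $\beta$. Each strip decomposes as $X=U+P$, where $U$ is a harmonic strip, $P$ vanishes on $b\Sigma$, and $E(X)=E(U)+E(P)$.

\begin{lemma}\label{lem:top}
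There is a smooth proper embedding $\beta\colon\R\to\R^3\setminus\Gamma$, lying within distance $\epsilon$ of $\Gamma$, such that no subarc of $\beta$ lies on a regular real analytic surface and some strip has energy less than $\epsilon_0/4$.
\end{lemma}

\begin{proof}
Let $W(t,y)$ be the mollification of $\gamma$ at scale $y$. It is continuous on the closed upper half-plane, smooth inside, and has finite energy on bounded sets. Choose a neighbourhood $V\subset\overline\Sigma$ of $\R$ on which $W$ has energy less than $\epsilon_0/8$ and $|W(t,y)-\gamma(t)|<\epsilon/2$. Let $V'\subset V$ be a thin band about the graph of a smooth positive function. We perturb $W$ near $V'$ several times, by amounts which are small in the Whitney topology. This changes the energy as little as we please.

After one perturbation and a shrinking of $V'$, the map $W$ is an immersion on $V'$. Its image is a null set, so by Baire's theorem a further perturbation makes $W(V')$ miss a countable dense subset of $\Gamma$. Then $V'\cap W^{-1}(\Gamma)$ is totally disconnected, since a nondegenerate continuum in it would be mapped onto a subarc of $\Gamma$. By (F4), $V'$ contains a smooth proper arc, joining its two ends, on which $W$ omits $\Gamma$.

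A last generic perturbation makes the restriction of $W$ to this arc an embedding $\beta$ with no subarc on an analytic surface. Indeed, analytic surfaces are locally graphs of functions taken from countably many compact families, and the curves having a given rational subarc on a graph from one family form a closed nowhere dense set. Finally, map the region between $\R$ and the arc conformally onto $\Sigma$.
\end{proof}

Fix this $\beta$. Let $\Kcal$ be the set of harmonic strips with energy at most $\epsilon_0$, with the topology of locally uniform convergence on $\overline\Sigma$.

\begin{lemma}\label{lem:compact}
The space $\Kcal$ is compact and $E$ is lower semicontinuous on it. Every $U\in\Kcal$ takes values within distance $2\epsilon$ of $\Gamma$, and $|U(t+iy)|\to\infty$ as $|t|\to\infty$, uniformly for $U\in\Kcal$.
\end{lemma}

\begin{proof}
For $U\in\Kcal$ and $z\in\Sigma$ there is $z'\in b\Sigma$ with
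\begin{equation}\label{eq:near}
|z-z'|\le1,\qquad |U(z)-U(z')|\le C\sqrt{\epsilon_0}.
\end{equation}
To see this, take the horizontal segment of length $\dist(z,b\Sigma)$ centred at $z$. The gradient estimate bounds the oscillation of $U$ on it by $C\sqrt{\epsilon_0}$. By Fubini's theorem, the same bound holds for the length of the image of one of the vertical segments joining it to the nearer boundary line.

Let $U_n\in\Kcal$. By Helly's theorem we may assume that $\varphi_n\to\varphi$ and $\psi_n\to\psi$ pointwise, with values in $[-\infty,\infty]$. Apply (F1) at $0$ with a small fixed $r$. The endpoints of the semicircle have parameters $s_-\le0\le s_+$, and $\gamma(s_-)$ is close to $\gamma(s_+)$. Since $\gamma$ is a proper embedding, either $|s_\pm|\le4$, or $s_-<-3$ and $s_+>3$. In the second case, regard the half-disc as a quadrilateral with three consecutive sides mapped onto $\gamma[-1,0]$, $\gamma[0,1]$ and $\gamma[1,2]$. Opposite sides then have images at distance at least $d/2$. The length--area inequality gives $E(U_n)\ge d^2/8$, which is false. Hence $\varphi$ is finite near $0$.

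Suppose that $\varphi$ is finite on one side of a point $t_0$. Then (F1) at $t_0$ and the properness of $\gamma$ show that $\varphi$ is finite on both sides. Letting $r\to0$ and using injectivity, we see that $\varphi$ is continuous at $t_0$. So $\varphi$ is finite and continuous on $\R$. Every unit interval contains a point $t$ with $|U_n(t+i)-U_n(t)|\le\sqrt{2\epsilon_0}$. Therefore $\psi$ is finite, and it is continuous by (F1).

The boundary values thus converge locally uniformly. By \eqref{eq:near} the maps $U_n$ are locally uniformly bounded, so a subsequence converges locally uniformly on $\overline\Sigma$ to a harmonic map $U$ with $E(U)\le\liminf E(U_n)$. Suppose that $\varphi$ or $\psi$ stayed bounded at one end of $\R$. Since $\Gamma$ and $\beta$ are closed and disjoint, $|U(t+i)-U(t)|$ would be bounded below near that end, and $E(U)$ would be infinite. Hence $U\in\Kcal$.

By compactness and monotonicity, $\varphi$ and $\psi$ tend to $\pm\infty$ uniformly on $\Kcal$. The remaining claims follow from \eqref{eq:near}.
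\end{proof}

\section{Minimisers of a penalised energy}\label{sec:wells}

\subsection{Penalties}
Let $D$ be a compact rectangle with a local diffeomorphism $\nu\colon D\to S^2$. A \emph{penalty} is a functional
\[
G(u)=c+\langle f,u\rangle+\tfrac12\langle Ku,u\rangle,\qquad \nabla G(u)=f+Ku,
\]
where $f$ is smooth and $K$ is an integral operator with a smooth symmetric kernel. We require $f$ to be supported in a compact set $\supp G\subset\mathring D$, and the kernel in $\supp G\times\supp G$. Smallness of penalties refers to the $\mathscr C^\infty$ topology for $c$, $f$ and the kernel, with supports in a fixed compact subset of $\mathring D$.

An embedding $\iota\colon D\to\Sigma$ is a \emph{patch} of a map $X$ if $X$ is a negatively curved $\mathscr C^2$ immersion near $\iota(D)$ whose Gauss map, composed with $\iota$, equals $\nu$. Then $X\circ\iota=S_u$ with $u=(X\circ\iota)\cdot\nu$. By the inverse function theorem the patch persists, in a unique way, under $\mathscr C^2$-small changes of $X$. So $\Phi(X)=G(u)$ is defined near $X$, and it is invariant under reparametrisation.

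A variation $V$ of $X$ changes $u$ to first order by $(V\circ\iota)\cdot\nu$, because the variation of $\iota$ contributes only a tangent vector. Hence
\[
d\Phi(X)V=\int_\Sigma V\cdot\Ncal_G(X),\qquad
\Ncal_G(X)=|\det d\iota^{-1}|\,\big(\nabla G(u)\,\nu\big)\circ\iota^{-1}.
\]
Here $\iota^{-1}(z)$ is a smooth function of $z$ and $\nabla X(z)$. Changing variables by $\iota$ in the integrals that define $G$ and $\nabla G$, we see that $\Phi$ is smooth on $\mathscr C^2$ and that $\Ncal_G$ is a smooth map from $\mathscr C^{3,\alpha}$ to $\mathscr C^{1,\alpha}$. Both are linear in $G$.

Let $\Hcal$ be the Banach space of bounded $\mathscr C^{3,\alpha}$ maps $\overline\Sigma\to\R^3$ which vanish on $b\Sigma$. Let $\Delta^{-1}\colon\mathscr C^{1,\alpha}\to\Hcal$ be the Green operator of $\Sigma$. It sends compactly supported maps to exponentially decaying ones.

\begin{definition}
A \emph{$G$-strip} is a strip $X=U+P$ with a patch $\iota$, such that $U\in\Kcal$ and $P=\Delta^{-1}\Ncal_G(X)$. We also require that
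\begin{equation}\label{eq:open}
\|P\|_\Hcal<\epsilon,\qquad |G(u)|<\epsilon_0/4,\qquad \|\Delta^{-1}\circ d\Ncal_G(X)\|_{\Hcal\to\Hcal}<1.
\end{equation}
\end{definition}

Thus $P$ is a critical point of $E(P)+\Phi(U+P)$, and $X$ is harmonic off $\iota(\supp G)$. By the last inequality and the implicit function theorem, each $U'\in\Kcal$ near $U$ and each $G'$ near $G$ determine a unique nearby $G'$-strip with harmonic part $U'$. It depends smoothly on $G'$ and on the restriction of $U'$ to a neighbourhood of $\iota(D)$.

\begin{definition}
A \emph{family} for $G$ consists of a compact metric space $\Wcal$, an open subset $\Wcal^\circ$, and $G$-strips $(X_w,\iota_w)$ depending continuously on $w\in\Wcal$, such that $w\mapsto U_w\in\Kcal$ is an open map on $\Wcal^\circ$. The function
\[
F(w)=E(X_w)+G(u_w)
\]
is lower semicontinuous. The family is a \emph{well} if $\min F<\epsilon_0/2$ and all minimisers of $F$ lie in $\Wcal^\circ$.
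\end{definition}

A well may be replaced by any compact neighbourhood, in $\Wcal^\circ$, of its set of minimisers. If $G'$ is a small enough penalty, then the implicit function theorem gives families for $G+\tau G'$, $0\le\tau\le1$, over the same space $\Wcal$ and with the same maps $U_w$. Denote their support functions by $u_w^\tau$. Since $P$ is always a critical point, the function $F'$ belonging to $G+G'$ satisfies
\begin{equation}\label{eq:envelope}
F'(w)=F(w)+\int_0^1G'(u_w^\tau)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:conformal}
If $w$ is a minimiser in a well, then $X=X_w$ is conformal, and $u=u_w$ is a smooth solution of
\begin{equation}\label{eq:EL}
-Ju+\nabla G(u)=0 .
\end{equation}
Likewise, every minimiser of $E$ on $\Kcal$ is conformal.
\end{lemma}

\begin{proof}
Let $g_\tau$ be the flow of a smooth compactly supported vector field on $\overline\Sigma$ which is tangent to $b\Sigma$. Compose it with the real translation which makes $g_\tau(0)=0$, and decompose $X\circ g_\tau=U_\tau+P_\tau$. Since $E(X)<3\epsilon_0/4$, the map $U_\tau$ lies in $\Kcal$ for small $\tau$, and it tends to $U_w$. So $U_\tau=U_{w_\tau}$ for some $w_\tau\to w$. Write $X_{w_\tau}=U_\tau+P^\tau$.

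Near $\iota(D)$ we have $X\circ g_\tau-X=O(\tau)$ in $\mathscr C^2$. We also have $U_\tau-U_w=O(\tau)$ there with all derivatives, as one sees by changing variables in the Poisson integral. Hence $P_\tau-P^\tau=O(\tau)$ in $\mathscr C^2$ near $\iota(D)$. As $P^\tau$ is a critical point, Taylor's formula gives
\[
E(X\circ g_\tau)+\Phi(X\circ g_\tau)=F(w_\tau)+E(P_\tau-P^\tau)+O(\tau^2)\ge F(w)-C\tau^2 .
\]
But $\Phi(X\circ g_\tau)=\Phi(X)$, so $E(X\circ g_\tau)$ has derivative zero at $\tau=0$. Therefore the Hopf differential $X_z\cdot X_z$ is holomorphic on $\Sigma$ and real on $b\Sigma$; see \cite[\S4.5]{DHS}. It is integrable, so reflection extends it to an entire function of period $2i$ which tends to zero as $|t|\to\infty$. Hence it vanishes. The same argument, with $\Phi=0$ and $P^\tau=0$, applies to minimisers of $E$.

Let $\lambda^2$ be the conformal factor of $X$. On the patch,
\[
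\Delta X=-\Big(\frac1{\varrho_1}+\frac1{\varrho_2}\Big)\lambda^2\nu,\qquad
\Ncal_G(X)=\frac{\lambda^2}{|\varrho_1\varrho_2|}\,\nabla G(u)\,\nu .
\]
These are equal and $\varrho_1\varrho_2<0$. This gives \eqref{eq:EL}, and smoothness follows by elliptic regularity.
\end{proof}

For a nonempty open set $O\Subset\mathring D$, let $K_O\ge0$ be an operator with a smooth symmetric kernel supported in $\overline O\times\overline O$, such that $\langle K_Ov,v\rangle=0$ only if $v=0$ on $O$. A rapidly convergent sum of positive rank one operators will do.

\begin{lemma}\label{lem:stable}
Let $\Wcal$ be a well for $G$, and let $u_0$ be the support function of a minimiser. Let $\Scal$ be the set of minimisers $w$ with $u_w=u_0$.
\begin{enumerate}[\rm (i)]
\item Let $O\supset\supp G$. For all small $\delta>0$, the family for
\[
G_\delta(u)=G(u)+\tfrac\delta2\langle K_O(u-u_0),u-u_0\rangle
\]
is a well whose set of minimisers is $\Scal$. The strips $X_w$, $w\in\Scal$, are unchanged.
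\item Suppose that $\Scal$ is the set of all minimisers. Let
\[
G'_m(u)=\tfrac12\langle K_m(u-u_m),u-u_m\rangle-\langle f_m,u\rangle ,
\]
where $K_m\ge0$, $u_m\to u_0$ and $f_m\to0$ smoothly. Assume that the kernels of the $K_m$ form a bounded subset of a sufficiently small neighbourhood of $0$ in $\mathscr C^\infty$. Then for large $m$ the family for $G+G'_m$ is a well. As $m\to\infty$ its minimisers approach the strips $X_w$, $w\in\Scal$, and their support functions tend smoothly to $u_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:envelope}, the new function is at least $F$, with equality exactly where $u_w=u_0$ on $O$. At such points the added term has zero gradient, so the strip does not change. If a minimiser of $F$ has $u_w=u_0$ on $O$, then \eqref{eq:EL} shows that $u_w-u_0$ is a Jacobi field on $D$. It vanishes on $O$, and hence everywhere.

(ii) Let $F_m$ be the new function. By \eqref{eq:envelope} and $K_m\ge0$, we have $F_m\ge F-o(1)$ uniformly. Since $\nabla G'_m(u_0)\to0$, the strips over $\Scal$ change by $o(1)$, and $F_m\le F+o(1)$ on $\Scal$. By lower semicontinuity the minimisers $w_m$ of $F_m$ approach $\Scal$, so they lie in $\Wcal^\circ$. Now $u_{w_m}\to u_0$, so $\nabla G'_m(u_{w_m})\to0$, and the new strip over $w_m$ differs from the old one by $o(1)$ in $\Hcal$. Smooth convergence of the support functions follows from \eqref{eq:EL}, and from harmonicity near $\iota(bD)$.
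\end{proof}

\subsection{Minimisers near the top}
We do not know that two minimisers with a common patch coincide. The next lemma shows that they share a collar of the top, which is all that we need.

Let $X$ be an immersion near $z$, and let $X'$ be another map. We say that $z'$ \emph{lies over} $z$ if $X'(z')=X(z)$ and $X'$ maps a neighbourhood of $z'$ into the local sheet of $X$ at $z$.

\begin{lemma}\label{lem:collar}
Let $X$ and $X'$ be proper conformal strips, harmonic off compact subsets of $\Sigma$ on which their norms are less than $\rho$. (These sets may be empty, and $\rho$ may be negative.) Let $\mathcal O\subset\Sigma$ be a domain which contains a half-disc centred on the top. Suppose that on $\mathcal O$ the map $X$ is an immersion, omits $\Gamma\cup\beta$, and satisfies $|X|>\rho$.

If some point lies over some point of $\mathcal O$, then exactly one point $j(z)$ lies over each $z\in\mathcal O$. The map $j$ is an embedding with $X'\circ j=X$, and no point outside $\mathcal O$ has the same sheet under $X$ as a point of $\mathcal O$. Each half-disc as above has a top point $z_0$ such that $j(z)$ tends to a top point as $z\to z_0$.
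\end{lemma}

\begin{proof}
For $z\in\mathcal O$, the set $X'^{-1}(X(z))$ is a compact discrete subset of the region in $\Sigma$ where $X'$ is minimal, so it is finite. Near each of its points, analyticity leaves two possibilities. Either $X'$ maps a whole neighbourhood into the sheet of $X$ at $z$, as a branched covering, or it maps no open set into that sheet. Hence the number $n(z)$ of points over $z$, counted with multiplicity, is locally constant. So it is constant on $\mathcal O$.

By (F2) both strips are injective on the top. By (F3) we can choose a top point $z_0$ of the half-disc with the following properties. The map $X'$ is an embedding near the top point $z_0'$ for which $X'(z_0')=X(z_0)$. Moreover, $|X(z_0)|>\rho$, and $X(z_0)$ is not one of the countably many interior branch values of the minimal part of $X'$.

Let $z\to z_0$. By properness, the points over $z$ can accumulate only at $z_0'$ or at an interior point $z''$ with $X'(z'')=X(z_0)$. In the second case, the image of $X'$ near $z''$ is the regular zero set of a real analytic function $g$. The analytic function $g\circ X$ is defined on a small half-disc at $z_0$ and vanishes on an open subset of it. So it vanishes identically, and a subarc of $\beta$ lies on an analytic surface. This contradicts Lemma \ref{lem:top}. Thus all points over $z$ are close to $z_0'$, and $n\le1$.

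Applying the bound $n\le1$ with $X'=X$ shows that each $z\in\mathcal O$ is the only point with its sheet. The remaining assertions follow.
\end{proof}

\section{Pushing the free boundary}\label{sec:push}

In this section $\Omega=\{r_0\le|\zeta|\le R\}$, and $Z=\Re\int\omega$ is a nonflat conformal minimal immersion which is smooth on $\Omega$. There is a three-dimensional real space $\mathcal P$ of Laurent polynomials on which $p\mapsto\Re\oint p\,\omega$ is an isomorphism onto $\R^3$. Otherwise all Laurent coefficients of $e\cdot\omega$ would vanish for some unit vector $e\in\R^3$, and $Z$ would be flat. The same space serves for all forms which are close to $\omega$ on some circle.

The following is a version of the Riemann--Hilbert deformation of \cite{AF}. We include the proof because we need property (c).

\begin{lemma}\label{lem:RH}
Given $\rho,\eta>0$, there are conformal minimal immersions $Z^m=\Re\int\omega_m$ of $\Omega$ such that, for large $m$:
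\begin{enumerate}[\rm (a)]
\item $Z^m\to Z$ smoothly on $\{|\zeta|\le r\}$ for every $r<R$;
\item $|Z^m|>|Z|-\eta$ on $\Omega$, and $|Z^m|>\rho$ on $\{|\zeta|=R\}$;
\item $|\int h\,\omega_m|\le C\|h\|_{\mathscr C^1}$ along every radial segment and every arc of a circle $|\zeta|=r$, with $C$ independent of $m$ and $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q(a,b)=(a^2-b^2,i(a^2+b^2),2ab)$. This map is a double covering of the punctured null quadric. So $\omega=Q(\chi)\zeta^\kappa d\zeta$, where $\kappa\in\{0,1\}$ and $\chi\colon\Omega\to\C^2\setminus\{0\}$ is holomorphic.

On the circle $|\zeta|=R$, choose a continuous unit vector field $n$ such that $|Z|n$ is very close to $Z$. Then choose a continuous null vector field $v$ with $v\cdot n=0$ and $|\Re v|=2\rho+\eta$. After multiplying $v$ by $\zeta/R$ if necessary, we have $v=\frac12\zeta^{\kappa+1}Q(\xi)$ for a continuous map $\xi$. Replace $\xi$ by a nearby Laurent polynomial, and let the same formula define $v$ on $\Omega$. We may assume that $|Z\cdot v|<\eta^2/8$ on and near the circle.

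Let
\[
\omega_m'=Q\big(\chi+\sqrt m\,(\zeta/R)^m\xi+c_m\big)\,\zeta^\kappa d\zeta ,
\]
where the constant $c_m$ satisfies $|c_m|<1/m$ and is chosen, by Sard's theorem, so that $\omega_m'$ has no zeros. Expand $Q$ and integrate by parts. Along the paths in (c) we obtain, uniformly,
\[
\int\omega_m'=\int\omega+\big[(\zeta/R)^{2m}v\big]+o(1).
\]
These integrals are bounded, and another integration by parts gives (c) for $\omega_m'$. The real period of $\omega'_m$ tends to zero. Hence $\omega_m=(1+p_m)\omega_m'$ has no real period for suitable $p_m\in\mathcal P$ with $p_m\to0$, and it still satisfies (c).

With the right constants of integration, $Z^m=Z+\Re((\zeta/R)^{2m}v)+o(1)$ uniformly, and (a) holds. Near the circle and for $|\tau|\le1$,
\[
|Z+\Re(\tau v)|^2\ge|Z|^2-\eta^2/4+|\tau|^2|\Re v|^2 .
\]
Away from the circle, $(\zeta/R)^{2m}\to0$. This gives (b).
\end{proof}

We now suppose that $\Omega=A\setminus\mathring H$, where $H\Subset A\Subset D$ are smoothly bounded compact discs and $bH=\{|\zeta|=R\}$. We also suppose that there are radii
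\begin{equation}\label{eq:radii}
r_0<r'<r_1<r_2<r_3<1<r_4<R,\qquad r_1R<1,
\end{equation}
and that $Z=S_{u_0}$ on $\{|\zeta|\le r_4\}$. Let $A'\subset A$ be the disc bounded by $\{|\zeta|=r'\}$. Let $K$ be an operator with smooth symmetric kernel, supported in $H\cup\{|\zeta|>r_4\}$. Assume that
\[
\Lcal=-J+K
\]
is invertible on $A'$ with zero boundary values, and let $\Gcal$ be its inverse. It is symmetric.

On any compact subannulus of $\{r_0<|\zeta|<r_4\}$, and for large $m$, the Gauss map of $Z^m$ equals $\nu\circ\sigma_m$ for a diffeomorphism $\sigma_m$ which tends to the identity. We transport $Z^m$, $\omega_m$ and $\zeta$ by $\sigma_m$, so that $Z^m$ has Gauss map $\nu$ there. In the next lemma, multipliers are taken with respect to $\omega_m$ and in this coordinate.

\begin{lemma}\label{lem:linear}
Let $\mathscr U$ be a neighbourhood of $0$ in the space of smooth kernels. There are a constant $C$ and operators $K_m\ge0$, for large $m$, with the following properties.
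\begin{enumerate}[\rm (i)]
\item Their kernels are symmetric, are supported in a fixed compact subset of $\{r_3<|\zeta|<r_4\}^2$, and form a bounded subset of $\mathscr U$.
\item If $(\Lcal+K_m)v=0$ on $A'$, then the multiplier of $v$ on $\{r'<|\zeta|<r_3\}$ extends holomorphically to $\{r_1\le|\zeta|\le R\}$. There it satisfies $\|h(v)\|_{\mathscr C^1}\le C\|v\|_{L^2(A')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants below are independent of $m$, because we use $\omega_m$ only on $\{|\zeta|\le r_4\}$, where it converges. For $j\ge0$ put $[j]=\lfloor j/2\rfloor$. Let $\mu_j=\zeta^{[j]}$ for even $j$, and $\mu_j=i\zeta^{[j]}$ for odd $j$. If $v$ is a Jacobi field on $\{r'<|\zeta|<r_3\}$, let $h_j(v)\in\R$ be the coefficient of $\mu_j$ in the Laurent expansion of $h(v)$. The letter $\ell$ always denotes a solution of $\Lcal\ell=0$ on $A'$. Such an $\ell$ is a Jacobi field on $\{r'<|\zeta|<r_4\}$.

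\smallskip
\emph{Step 1: two sequences of test functions.} By Cauchy's formula, averaged over circles and integrated by parts, there are $\theta<1$ and smooth functions $t_j$ such that
\begin{equation}\label{eq:t}
h_j(\ell)=\theta^j\langle t_j,\ell\rangle,\qquad \|t_j\|_{\mathscr C^N}\le C_N\theta^j\quad(N\ge0).
\end{equation}
The $t_j$ are supported in a fixed compact subset of $\{1<|\zeta|<r_4\}$. We may take $\theta$ as close to $1$ as we like.

Choose $p_j\in\mathcal P$ so that $(\mu_j+p_j)\omega_m$ has no real period. Then $p_j=O(r_1^{[j]})$. Let $v_j$ be the Jacobi field with multiplier $\mu_j+p_j$, normalised so that $S_{v_j}$ vanishes at a point of $bA'$. Near $bA'$, each derivative of $v_j$ is $O(r_1^{[j]})$. Let $\vartheta$ be a cutoff function on $A'$ which equals $1$ on a neighbourhood of $\{|\zeta|\le r_3\}$ and is supported in $\{|\zeta|<1\}$. Put $s_j=\Lcal(\vartheta v_j)$. This function is supported in $\supp d\vartheta$. Increasing $\theta$, we have $\|s_j\|_{\mathscr C^N}\le C_N\theta^j$.

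Green's formula expresses $\langle s_j,\ell\rangle$ as an integral over a circle close to $bA'$. Therefore
\begin{equation}\label{eq:s}
|\langle s_j,\ell\rangle|\le Cr_1^{[j]}\|\ell\|_{L^2}.
\end{equation}
Moreover, $\Gcal s_j=\vartheta v_j+\ell_j$, where $\Lcal\ell_j=0$ and $\ell_j=-v_j$ on $bA'$. Thus $\|\ell_j\|_{L^2}\le Cr_1^{[j]}$.

Fix a large integer $j_0$, with $[j_0]$ greater than the degrees occurring in $\mathcal P$. Let $\Ecal$ be the indexed set $\{s_j,t_j:j\ge j_0\}$. For $l\ge j_0$ and $e\in\Ecal$, define $\kappa(l,e)$ by
\[
h_l(\Gcal e)=\delta_{e,s_l}+\kappa(l,e).
\]
Both $\ell_j$ and $\Gcal t_j$ are Jacobi fields up to a fixed radius greater than $1$. So Cauchy's estimates give $|\kappa(l,e)|\le C\theta^{l+j}$ for $e\in\{s_j,t_j\}$, after increasing $\theta$ once more. In particular, the Hilbert--Schmidt norm of $\kappa$ tends to $0$ as $j_0\to\infty$.

\smallskip
\emph{Step 2: a symmetric matrix.} For $l\ge j_0$ let
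\[
\Ecal_l=\{t_j:j\ge j_0\}\cup\{s_j:j_0\le j<l\}.
\]
We look for a symmetric matrix $T=I+W$, indexed by $\Ecal$, such that
\begin{equation}\label{eq:matrix}
W(s_l,e')+\sum_{e\in\Ecal}\kappa(l,e)\,T(e,e')=\theta^l\delta_{e',t_l}\qquad(l\ge j_0,\ e'\in\Ecal_l).
\end{equation}
The pairs $(s_l,e')$ occurring here are off the diagonal, and no two of them are transposes of each other. We therefore take the numbers $W(s_l,e')$ as unknowns, define the transposed entries by symmetry, and set all other entries of $W$ equal to zero. This extension multiplies the Hilbert--Schmidt norm by $\sqrt2$. For large $j_0$, equation \eqref{eq:matrix} is thus a small perturbation of the identity in that norm, with small right-hand side. It has a solution with $\|W\|\le1/2$.

\smallskip
\emph{Step 3: the operator.} Define $\Xi a=\sum_{e\in\Ecal}a(e)\,e$ for square summable $a$. As a map into any $\mathscr C^N$, the operator $\Xi$ has norm $O(\theta^{j_0})$. For large $j_0$ the operator $T^{-1}-\Xi^*\Gcal\Xi$ is symmetric and at least $\frac12I$. Hence
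\[
K_m=\Xi\,(T^{-1}-\Xi^*\Gcal\Xi)^{-1}\,\Xi^*
\]
is nonnegative and satisfies (i). We now fix $j_0$.

Let $(\Lcal+K_m)v=0$. Put $a=(T^{-1}-\Xi^*\Gcal\Xi)^{-1}\Xi^*v$ and $\ell=v+\Gcal\Xi a$. Then $\Lcal\ell=0$, $\|\ell\|_{L^2}\le C\|v\|_{L^2}$, and $a=T\Xi^*\ell$. So $v=\ell-\Gcal\Xi T\Xi^*\ell$. For $l\ge j_0$ this and \eqref{eq:t} give
\[
h_l(v)=\theta^l\langle t_l,\ell\rangle-\sum_{e'\in\Ecal}\Big(T(s_l,e')+\sum_{e\in\Ecal}\kappa(l,e)T(e,e')\Big)\langle e',\ell\rangle .
\]
By \eqref{eq:matrix}, all terms with $e'\in\Ecal_l$ cancel. Only the terms with $e'=s_j$, $j\ge l$, remain, and their coefficients are bounded. Hence \eqref{eq:s} gives
\[
|h_l(v)|\le Cr_1^{[l]}\|v\|_{L^2}\qquad(l\ge j_0).
\]
Since $r_1R<1$, this part of the Laurent series converges beyond $|\zeta|=R$, with the bound stated in (ii). The remaining part consists of negative powers and finitely many others. It is bounded on $\{r_1\le|\zeta|\le R\}$ by interior estimates for $v$ on a circle between $r'$ and $r_1$.
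\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

It suffices to prove Theorem \ref{th:precise}. We place the centre of the ball $B$ at the origin, and we prove the theorem with $4\epsilon$ in place of $\epsilon$, where $4\epsilon<\dist(B,\Gamma)$. By Lemma \ref{lem:compact} and \eqref{eq:open}, every $G$-strip is proper and lies within distance $3\epsilon$ of $\Gamma$. Moreover, there is $R_0$ such that every $G$-strip satisfies $|X|\le R_0$ on the segment $\{t=0\}$.

For $k\ge0$ let $D_k=[-k-5,k+5]\times[-2,2]$. Choose smoothly bounded compact discs $H_k$ and $A_k$ with
\begin{gather*}
[-k,k]\times[-\tfrac12,\tfrac12]\subset H_k\subset[-k-1,k+1]\times[-\tfrac12,\tfrac12],\\
[-k-2,k+2]\times[-1,1]\subset A_k\subset[-k-3,k+3]\times[-1,1].
\end{gather*}
Both sequences increase, and $H_{k+1}\Subset A_{k+1}\Subset D_k$.

We shall construct the following data inductively:
\begin{itemize}
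\item a local diffeomorphism $\nu\colon D_k\to S^2$, extending the previous one;
\item a penalty $G_k$ and a well for it, with a minimiser $(X_k,\iota_k)$ whose support function is $u_k$;
\item a compact set $B_k$ with $H_k\subset B_k\subset\mathring A_k$, and a number $\rho_k>R_0+k+1$;
\item a smooth minimal immersion $Z_k\colon D_k\setminus\mathring H_k\to\R^3$.
\end{itemize}
They will satisfy the following conditions.
\begin{enumerate}[\rm (I$_k$)]
\item $\supp G_k\subset B_k$, and $Z_k=S_{u_k}$ off $B_k$. In the conformal structure induced by $Z_k$, the harmonic measure of $bH_k$ in $A_k\setminus\mathring H_k$ exceeds $1/2$ on $B_k\setminus\mathring H_k$.
\item $S_{u_k}(D_k)$ is disjoint from $\Gamma\cup\beta$, and $|S_{u_k}|<\rho_k$ on $B_k$.
\item The image under $\iota_k$ of the right edge of $D_k$ is joined to the top by an arc which is otherwise disjoint from $\iota_k(D_k)$. On this edge, on the arc, and on the part of the top to the right of the arc, $X_k$ omits $\Gamma$ and $|X_k|>\rho_k$. The same holds with left in place of right.
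\end{enumerate}
In passing from $k$ to $k+1$ we first extend $u_k$, and $Z_k=S_{u_k}$, to $D_{k+1}\setminus D_k$, where we will have $|S_{u_k}|>\rho_k$. The new data will then also satisfy:
\begin{enumerate}[\rm (I$_k$)]
\setcounter{enumi}{3}
\item $u_{k+1}$ is as close as desired to $u_k$ in $\mathscr C^{k+3}(D_{k+1})$. The map $Z_{k+1}$ is as close as desired to $Z_k$ in $\mathscr C^{k+3}$ on the points of $D_{k+1}$ at distance at least $1/(k+1)$ from $\R\times[-\frac12,\frac12]$.
\item $|Z_{k+1}|>|Z_k|-2^{-k-1}\epsilon$ on $D_{k+1}\setminus\mathring H_{k+1}$, and $|Z_{k+1}|>k+1$ on $bH_{k+1}$.
\end{enumerate}

One observation is used twice. Where a strip $X$ is a nonflat minimal map, its branch points and umbilics are isolated. The set $X^{-1}(\beta)$ is totally disconnected there, since no subarc of $\beta$ lies on an analytic surface. By (F4), all of these points can be avoided by paths. By (F3), small half-discs about most top points contain no branch points and no points of $X^{-1}(\beta)$.

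\subsection{The base of the induction}
Let $X_0$ minimise $E$ on $\Kcal$. Then $E(X_0)<\epsilon_0/4$, and $X_0$ is a minimal map by Lemma \ref{lem:conformal}. It is not flat, because $\beta$ is not planar. Near the top it omits $\Gamma$.

Embed $D_0$ as a thin band just below the top, avoiding branch points, umbilics and $X_0^{-1}(\Gamma\cup\beta)$. Place $H_0$ first, choose $\rho_0>R_0+1$ larger than $|X_0|$ on it, and then make the band so long that (III$_0$) holds. This defines $\iota_0$, $\nu$ and $u_0$. Choose also a domain $\mathcal O\supset\iota_0(D_0)$ as in Lemma \ref{lem:collar}, with $\rho=-1$.

Consider all pairs $(U,\iota)$ with $U\in\Kcal$ and $\iota$ a patch of $U$. They form a space which is locally homeomorphic to $\Kcal$. Let $\Scal$ consist of the pairs for which $U$ minimises $E$ and $u=u_0$. We claim that $\Scal$ is compact. Given a sequence $(U_n,\iota_n)$ in $\Scal$, we may assume that $U_n\to U$. By Lemma \ref{lem:collar}, each $\iota_n\circ\iota_0^{-1}$ extends to a conformal embedding $j_n\colon\mathcal O\to\Sigma$ with $U_n\circ j_n=X_0$. The points $j_n(z)$ stay in a compact subset of $\Sigma$, because $X_0(z)\notin\Gamma\cup\beta$. By the theorems of Montel and Hurwitz, a subsequence converges to an embedding $j$ with $U\circ j=X_0$. This proves the claim.

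Let $\Wcal$ be a compact neighbourhood of $\Scal$, and let $\Wcal^\circ$ be its interior. This is a family for the zero penalty, and all its minimisers are conformal. The proof of Lemma \ref{lem:stable}(i), with a small open set $O\Subset H_0$, turns it into a well for a penalty $G_0$ supported in $H_0$. Put $B_0=H_0$ and $Z_0=S_{u_0}$.

\subsection{The inductive step}
Assume that the data for $k$ are given.

\smallskip
\emph{Step 1: coordinates.} Put $H=H_{k+1}$ and $A=A_{k+1}$. Using the conformal structure of $Z_k$, identify $A\setminus\mathring H$ with $\{r_0\le|\zeta|\le R\}$, where $bH=\{|\zeta|=R\}$. By the maximum principle, enlarging the two discs does not decrease the harmonic measure of the inner boundary. So it still exceeds $1/2$ on $B_k\setminus\mathring H$. This means that $|\zeta|^2>r_0R$ there.

We may therefore rescale $\zeta$ and choose radii as in \eqref{eq:radii}, with
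\begin{equation}\label{eq:half}
r_2^2>r_0R,\qquad B_k\subset H\cup\{|\zeta|>r_4\}.
\end{equation}
Choose an open set $O\supset B_k$ whose closure lies in $H\cup\{|\zeta|>r_4\}$. Let $K'$ be the operator in $G_k$, and put $\Lcal=-J+K'+\delta K_O$.

For $\delta=i$, the Dirichlet problem for $\Lcal$ on $A'$ has trivial kernel. Indeed, a solution $v$ has $\langle K_Ov,\bar v\rangle=0$, so it vanishes on $O$; it is then a Jacobi field, and hence zero. By the analytic Fredholm theorem, $\Lcal$ is invertible for all $\delta$ outside a discrete set. Choose a small $\delta>0$ outside this set, and apply Lemma \ref{lem:stable}(i). We obtain a well for $G_\delta$. Its minimisers form the set $\Scal$ of those old minimisers whose support function is $u_k$.

\smallskip
\emph{Step 2: lengthening the patch.} Choose $\rho_{k+1}>\rho_k+1$ larger than $|S_{u_k}|$ on $D_k$. We extend $\iota_k$ to an embedding of $D_{k+1}$. From each edge of $\iota_k(D_k)$, the extension follows the arc in (III$_k$) and then runs outwards just below the top. We keep it in the region where $X_k$ omits $\Gamma$ and $|X_k|>\rho_k$. There $X_k$ is minimal, by (II$_k$), and it is not flat. So we can avoid branch points, umbilics and $X_k^{-1}(\beta)$. We continue until (III$_{k+1}$) holds for $X_k$. This extends $\nu$, $u_k$ and $Z_k$.

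On each side, choose a domain as in Lemma \ref{lem:collar}, with $\rho=\rho_k$. It should contain the old edge, the extension, and the new arc apart from its endpoint, together with a half-disc about that endpoint. Apply the lemma to $X_k$ and $X_w$ for $w\in\Scal$. It shows that $\iota_w$ extends to a patch on $D_{k+1}$, with support function $u_k$. The extension is injective, because no other point has the same sheet as a point of these domains. The lemma also carries the new arcs over to $X_w$, after a small adjustment of their endpoints. So (III$_{k+1}$) holds for $X_w$.

Both properties are open, and the extension of a patch is unique. After shrinking the well to a neighbourhood of $\Scal$, all its members therefore have patches on $D_{k+1}$, depending continuously on $w$. Condition (III$_{k+1}$) holds for all strips close to some $X_w$, $w\in\Scal$.

\smallskip
\emph{Step 3: the new penalty.} Apply Lemma \ref{lem:RH} to $Z_k$ on $A\setminus\mathring H$, with $\rho=k+2$ and $\eta=2^{-k-2}\epsilon$. Then apply Lemma \ref{lem:linear}, with $\mathscr U$ small enough for Lemma \ref{lem:stable}(ii).

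Let $\tilde u_m$ be the support function of the transported surface $Z^m$. Let $\vartheta$ be a cutoff function as in the proof of Lemma \ref{lem:linear}. On $A'$ put
\[
u^*_m=u_k+\vartheta(\tilde u_m-u_k),\qquad f_m=\Lcal(u^*_m-u_k).
\]
Since $\tilde u_m-u_k$ is a Jacobi field, $f_m$ is supported in $\supp d\vartheta$. Also $u_m^*\to u_k$ and $f_m\to0$. Define
\[
G_{k+1}(u)=G_\delta(u)+\tfrac12\langle K_m(u-u_m^*),u-u^*_m\rangle-\langle f_m,u\rangle .
\]
By Lemma \ref{lem:stable}(ii), for large $m$ we have a well for $G_{k+1}$. Let $(X_{k+1},\iota_{k+1})$ be any minimiser. As $m\to\infty$ it approaches $\Scal$, and $u_{k+1}\to u_k$ smoothly. Subtracting the equations \eqref{eq:EL} for $u_{k+1}$ and $u_k$ gives
\[
(\Lcal+K_m)v=0\quad\text{on }A',\qquad v=u_{k+1}-u_m^* .
\]

\smallskip
\emph{Step 4: the new surface.} We have $v\to0$. By Lemma \ref{lem:linear}, its multiplier $h$ tends to zero in $\mathscr C^1$ on $\{r_1\le|\zeta|\le R\}$. On $\{r_1<|\zeta|<r_3\}$ we have $u_{k+1}=\tilde u_m+v$. Hence $S_{u_{k+1}}\circ\sigma_m$ continues analytically, up to $bH$, as
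\[
Z'=\Re\int(1+h)\,\omega_m .
\]
This is an immersion for large $m$. By Lemma \ref{lem:RH}(c), the difference $Z'-Z^m$ tends to zero uniformly up to $bH$.

Choose a diffeomorphism $\varpi$, tending to the identity as $m\to\infty$, which equals $\sigma_m^{-1}$ near $\{|\zeta|=r_2\}$ and is the identity for $|\zeta|\ge r_3$. Put $B_{k+1}=H\cup\{|\zeta|\ge r_2\}$. Define
\[
Z_{k+1}=Z'\circ\varpi\ \text{ on }B_{k+1}\setminus\mathring H,\qquad Z_{k+1}=S_{u_{k+1}}\ \text{ on }D_{k+1}\setminus B_{k+1}.
\]
This is a smooth minimal immersion. Its conformal structure tends to that of $Z_k$, so (I$_{k+1}$) follows from \eqref{eq:half}. For large $m$, conditions (II$_{k+1}$) and (III$_{k+1}$) follow from Step 2. Conditions (IV$_k$) and (V$_k$) follow from Lemma \ref{lem:RH}(a) and (b). This completes the induction.

\subsection{The limit}
Choose the tolerances in (IV$_k$) small enough. Then $u_k$ converges smoothly to a function $u$ on $\R\times[-2,2]$, the map $S_u$ is an immersion which omits $\Gamma\cup\beta$, and $|S_{u_l}|>\rho_k-1$ on $D_{k+1}\setminus D_k$ for all $l\ge k$. Moreover, $Z_k$ converges smoothly on compact sets to a minimal immersion
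\[
Z\colon\R\times\{\tfrac12<|x_2|<2\}\to\R^3 ,
\]
where $x_2$ denotes the second coordinate. It equals $S_u$ where $|x_2|>1$.

By Lemma \ref{lem:compact} and \eqref{eq:open}, a subsequence of $X_k$ converges to a proper conformal strip $X$. For each $j$, the sets $\iota_k(D_j)$ stay in a compact subset of $\Sigma$. The maps $\iota_k$ are conformal for the convergent metrics induced by $S_{u_k}$. So a further subsequence converges to an embedding $\iota\colon\R\times(-2,2)\to\Sigma$ with $X\circ\iota=S_u$.

Since $|S_u|\to\infty$ along the band, $\iota$ is proper on $\R\times[-1,1]$, and $X$ is harmonic off $\iota(\R\times[-1,1])$. On the two components of $\iota_k(D_k\setminus D_0)$, and on the arcs in (III$_k$), we have $|X_k|>R_0$. So these sets avoid $\{t=0\}$. The right component therefore lies in $\{t>0\}$ and the left one in $\{t<0\}$. Thus the closed band $\iota(\R\times[-\frac12,\frac12])$ joins the two ends of $\Sigma$ and separates the bottom from the top.

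Let $M$ be the component of its complement in $\overline\Sigma$ which contains the bottom. It is homeomorphic to the closed half-plane. Define
\[
\widetilde X=Z\circ\iota^{-1}\ \text{ on }M\cap\iota(\R\times(-2,2)),\qquad \widetilde X=X\ \text{ on }M\setminus\iota(\R\times[-1,1]).
\]
The two definitions agree on the overlap. Give $M$ the conformal structure induced by $Z$ on the first set and that of $\Sigma$ on the second. Then $\widetilde X$ is a minimal map. By (F2) it maps $bM$ homeomorphically onto $\Gamma$. It has finite energy on compact sets.

We check that $\widetilde X$ is proper. Off the band this follows from the properness of $X$. By (V$_k$), we have $|Z|\ge|Z_k|-\epsilon$ wherever both maps are defined. Hence $|Z|\ge\rho_k-\epsilon$ on $D_{k+1}\setminus D_k$, so $Z$ tends to infinity along the band. Also $|Z|>k-\epsilon$ near $[-k,k]\times\{\pm\frac12\}$, for every $k\ge1$. So $Z$ tends to infinity at the edge which was removed. Therefore $\widetilde X$ is proper, and it has finite area in every ball.

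Branch points of $\widetilde X$ occur only where $\widetilde X=X$, and hence within distance $3\epsilon$ of $\Gamma$. Finally, each $S_{u_k}$ lies within distance $3\epsilon$ of $\Gamma$, so (V$_k$) gives $|\widetilde X|\ge\dist(0,\Gamma)-4\epsilon$. Thus $\widetilde X$ omits $B$. This proves Theorem \ref{th:precise}, and with it Theorem \ref{th:main}. \qed

\section{Examples and applications}\label{sec:examples}

The hypothesis of Theorem \ref{th:main} is local, and it is easy to check.

\begin{corollary}\label{co:variation}
Let $1\le p<2$. Every divergent Jordan arc in $\R^3$ of locally finite $p$-variation bounds a proper minimal half-plane of locally finite area. The surface can be chosen to omit any given closed ball disjoint from the arc.
\end{corollary}

\begin{proof}
Parametrise the arc by the $p$-th power of its $p$-variation, measured from a base point. This parametrisation is locally H\"older continuous with exponent $1/p>1/2$, so it belongs to $H^{1/2}_{\rm loc}$. Apply Theorem \ref{th:precise}.
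\end{proof}

The case $p=1$ is that of locally rectifiable arcs.

\begin{example}
Corollary \ref{co:variation} applies to each of the following arcs, whatever their behaviour at infinity:
\begin{enumerate}[\rm (i)]
\item rectifiable wild arcs, in which infinitely many knots of summable lengths accumulate at a point;
\item arcs with a dense set of corners or cusps;
\item arcs assembled from bi-Lipschitz images of the von Koch curve, for which $p=\log4/\log3$.
\end{enumerate}
\end{example}

\begin{remark}
Exactness is possible only because $\Gamma$ lies on the boundary of the surface. An arc contained in the interior of a minimal surface has a subarc on a regular real analytic surface, and the proof of Lemma \ref{lem:top} shows that a generic smooth arc has none. So the error in the two-sided Carleman theorem of \cite{CC} cannot be removed, even for smooth curves.
\end{remark}

\begin{remark}
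The condition $\gamma\in H^{1/2}_{\rm loc}$ enters through the existence of a strip of small energy, which supplies the compact space $\Kcal$ and the functional to be minimised. We do not know whether a divergent Jordan arc with no such parametrisation always bounds a proper minimal half-plane, necessarily of locally infinite area.
\end{remark}

\end{document}
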